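\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}
\DeclareMathOperator{\dist}{dist}

\title{Graphs with large girth and without holes of many consecutive odd lengths are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Xu and Xu conjectured that a graph of girth $2l+1$ with no longer odd hole is $3$-colorable, and Wang and Wu settled the last open case. We show that a much stronger statement holds for large girth $g$. For every $d\ge 3$, a graph of minimum degree at least $d$ has holes of $d^{\Omega(g)}$ consecutive even lengths, and a graph that is not $d$-colorable also has holes of $d^{\Omega(g)}$ consecutive odd lengths. The threshold $d=3$ and the order of the exponent are best possible. In particular, every $4$-chromatic graph of girth at least $C\log m$ has holes of all lengths modulo $m$, where $C$ is an absolute constant.
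\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. We write $\chi(G)$ and $\delta(G)$ for the chromatic number and the minimum degree of $G$, and $G[X]$ for the subgraph induced by $X$. The set of vertices at distance at most $j$ from $X$ is $N^j[X]$, and $N[X]=N^1[X]$. We often identify a subgraph with its vertex set. Two sets are \textit{anticomplete} if they are disjoint and no edge joins them. A \textit{geodesic} is a shortest path between its ends. The \textit{girth} of a graph is the length of its shortest cycle, and a \textit{hole} is a chordless cycle on four or more vertices. Holes of lengths $\ell,\ell+2,\dots,\ell+2(k-1)$ are said to have $k$ \textit{consecutive even lengths} or $k$ \textit{consecutive odd lengths}, according to the parity of $\ell$.

A basic question about $\chi$-boundedness is which hole lengths are forced by the chromatic number. Chudnovsky, Scott, Seymour and Spirkl \cite{csss} showed that bounded clique number and large chromatic number force a long odd hole. Scott and Seymour found holes of all lengths modulo $m$ under the same hypotheses \cite{ss10}, and holes of many consecutive lengths in the triangle-free case \cite{ss4}. These theorems need a huge chromatic number.

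Exact bounds on $\chi$ have been obtained under much tighter restrictions. For $l\ge2$, let ${\cal G}_l$ consist of the graphs of girth $2l+1$ in which all odd holes have length $2l+1$. Wu, Xu and Xu \cite{wxx} conjectured that these graphs are $3$-colorable. This was proved by Chudnovsky and Seymour \cite{cs} for $l=2$, by Wu, Xu and Xu \cite{wxx2} for $l=3$, by Chen \cite{c1} for $l\geq5$, and finally by Wang and Wu \cite{ww1} for $l=4$. The analogue for even holes was studied in \cite{c2,ww2}. Chen asked what happens when more lengths are allowed.

\begin{conjecture}\label{chen} {\em \cite{c1}}
Let $l\ge2$. A graph of girth $2l+1$ with exactly $k$ odd hole lengths is $(k+2)$-colorable.
\end{conjecture}

More is known if chords are permitted. Confirming a conjecture of Erd\H{o}s, Sudakov and Verstra\"ete \cite{sv} proved that large average degree $d$ and girth $g$ force cycles of $\Omega(d^{\lfloor (g-1)/2\rfloor})$ consecutive even lengths. A recent preprint \cite{eg} obtains cycles of $k$ consecutive even lengths from minimum degree three and girth at least $Ck^{1/10}$. For holes, Aravind et al.\ \cite{ar} showed that minimum degree $d$ forces $d-1$ different lengths if the girth is at least five, and one hole of length $(d-1)^{\Omega(g)}$ if the girth $g$ is large.

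We prove an induced version of the Sudakov--Verstra\"ete theorem, and its counterpart for odd holes, starting at the smallest possible degree and chromatic number.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $g_0$ with the following property. Let $d\ge3$ and $g\ge g_0$ be integers, and let $G$ be a graph of girth at least $g$.
\begin{enumerate}
\item[{\em (1)}] If $\delta(G)\ge d$, then $G$ has holes of at least $d^{cg}$ consecutive even lengths.
\item[{\em (2)}] If $\chi(G)>d$, then $G$ has holes of at least $d^{cg}$ consecutive even lengths, and holes of at least $d^{cg}$ consecutive odd lengths.
\end{enumerate}
\end{theorem}

A long odd cycle shows that both statements fail for $d=2$. The exponent is optimal up to the value of $c$, since there are graphs with girth at least $g$, chromatic number greater than $d$ and only $d^{O(g)}$ vertices \cite{e}. The case $d=3$ of (2) gives the following.

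\begin{corollary}
A graph of girth at least $g\ge g_0$ is $3$-colorable if it satisfies any of these conditions.
\begin{enumerate}
\item[{\em (1)}] It has fewer than $3^{cg}$ odd hole lengths. For instance, it has no odd hole longer than $3^{cg}$.
\item[{\em (2)}] It has fewer than $3^{cg}$ even hole lengths.
\item[{\em (3)}] For some integers $i$ and $2\le m\le3^{cg}$, it has no hole of length $i$ modulo $m$.
\end{enumerate}
\end{corollary}

Theorem \ref{main} also proves Conjecture \ref{chen} for all $k$ simultaneously once $l$ is sufficiently large, with the bound $\max\{3,1+k^{O(1/l)}\}$ in place of $k+2$. Our $g_0$ is large, so the results on ${\cal G}_l$ for small $l$ do not follow. Also, the even and the odd progression in (2) may lie far apart. We do not know whether they can always be made to interlace.

Chains of cycles, each of which can be crossed by two routes of nearly equal length, are a standard way to vary the length of a cycle; see Fan \cite{f} and Liu and Montgomery \cite{lm}. To keep our chain induced, we steer it away from its earlier parts, much as a robber evades cops in a graph of large girth \cite{fr}. The main difficulty is to close the chain into a hole. Its cycles may be arbitrarily long compared with $g$, so vertices of large degree could attach to it everywhere and block all exits. We prevent this by stopping each piece the first time it comes close to itself, and by keeping its long part within a bounded number of distance levels.

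\section{Preliminary}

We use one external result, due to Albrechtsen, Huynh, Jacobs, Knappe and Wollan, and independently to Georgakopoulos and Papasoglu.

\begin{lemma}\label{menger} {\em \cite{ah,gp}}
There is a positive integer $c_0$ such that for every graph $G$, all $X,Y\subseteq V(G)$ and every integer $j\ge1$, either there are two $(X,Y)$-paths at distance at least $j$ from each other, or there is a vertex $z$ such that $N^{c_0j}[z]$ meets every $(X,Y)$-path.
\end{lemma}

Set $g_0=10^6c_0$. From now on, $d\geq 3$, and $G$ is a connected graph with $\delta(G)\ge d$ and girth at least $g\ge g_0$. Distances and neighbourhoods are taken in $G$ unless stated otherwise. Set
\[
t=\left\lfloor \frac{g}{10^5c_0}\right\rfloor,\quad r=100t,\quad \rho=4c_0r,\quad \sigma=6\rho+2,\quad q=\lceil d^{1/4}\rceil,\quad k=\lfloor q^t/8\rfloor .
\]
Thus $t\ge10$, $r\ge1000$, $q\ge 2$ and $g\ge250\rho\ge1000r$.

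A \textit{walk} never traverses an edge and then immediately returns along it. So every walk of length less than $g$ is a path, and every walk of length less than $g/2$ is a geodesic. An \textit{ear} of a subgraph $X$ is a path with distinct ends in $X$ that has no internal vertex and no edge in $X$. For $v\notin X$, an \textit{$X$-escape} from $v$ is a path starting at $v$ whose last vertex is its only vertex in $X$. We use the next lemma frequently, often without reference.

\begin{lemma}\label{basic}
{\em (1)} If two distinct $X$-escapes from $v$ have total length less than $g$, then their union contains an ear of $X$. Consequently, if $X$ is a connected subgraph of diameter $\ell'$ and $2\ell+\ell'<g$, then $v$ has at most one $X$-escape of length at most $\ell$.

{\em (2)} For any vertices $b$ and $z$, every cycle has a vertex outside $N^{10\rho}[\{b,z\}]$.
\end{lemma}
\pf (1) The union has fewer than $g$ edges, so it is a tree. Hence the two escapes have different last vertices, and the path between these in the tree is an ear. An ear forms a cycle with any path in $X$ that joins its ends, which gives the second assertion.

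(2) The two balls are either anticomplete or both contained in $N^{30\rho+1}[b]$. In either case their union induces a forest. \qed

\medskip

The next lemma finds a part of $G$ that is cut off by one ball and cannot be cut further by a smaller ball.

\begin{lemma}\label{leaf}
There are a vertex $b$ and a component $U$ of $G-N^\sigma[b]$ such that, for every vertex $z$, any two vertices of $U\setminus N^{10\rho}[z]$ are joined by a path in $G-N^\rho[z]$.
\end{lemma}
\pf Fix a vertex $o$ and put $h(v)=\dist(o,v)$. For a component $D$ of $G[\{v:h(v)\ge j\}]$, call $\{v\in D:h(v)=j\}$ its \textit{base}. Say that $(D,j)$ is \textit{narrow} if any two vertices of the base are at distance at most $\sigma$ in $G$, and some $v\in D$ has $h(v)>j+\sigma$. The pair $(G,0)$ is narrow, because $N^\sigma[o]$ induces a tree and so is not all of $G$.

Choose a narrow pair $(D,j)$ with $j$ maximum, and choose $b$ in its base. Let $U$ be a component of $G-N^\sigma[b]$ containing a vertex $v\in D$ with $h(v)>j+\sigma$. Every edge leaving $D$ has an end in the base, so $U\subseteq D$.

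Suppose that $N^\rho[z]$ separates two vertices of $U\setminus N^{10\rho}[z]$. This ball meets $U$, so $j':=h(z)+\rho+1>j$. For one of the two vertices, say $y$, every $(o,y)$-path meets the ball. Applying this to a geodesic gives
\[
h(y)\ge h(z)-\rho+9\rho>j'+\sigma.
\]
Let $D'$ be the component of $G[\{v:h(v)\ge j'\}]$ containing $y$. It is disjoint from the ball, so every geodesic from $o$ to the base of $D'$ meets the ball, necessarily within $2\rho+1$ steps of its end. Hence the base of $D'$ lies in $N^{3\rho+1}[z]$. So $(D',j')$ is narrow, a contradiction. \qed

\medskip

Fix $b$ and $U$ as in Lemma \ref{leaf}, and let $K$ be the tree $G[N^\sigma[b]]$. Every edge leaving $U$ has an end in $K$, and $K$ has no ear of length at most $g/3$.

\begin{lemma}\label{color}
If $U$ is bipartite and $G-U$ is $d$-colorable, then $G$ is $d$-colorable.
\end{lemma}
\pf As $K$ has no short ear and $G$ has no triangle, each vertex of $U$ has at most one neighbour in $K$, and the vertices of $U$ with such a neighbour are pairwise nonadjacent. Take a $d$-coloring of $G-U$, and color $U$ properly with $1$ and $2$. Then give color $3$ to each vertex of $U$ that has the same color as its neighbour in $K$. \qed

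\begin{lemma}\label{cycle}
A shortest odd cycle $C$ of $G[U\cup K]$ has no ear of length at most $g/3$ in $G$.
\end{lemma}
\pf Such an ear lies in $G[U\cup K]$, since otherwise it contains an ear of $K$. It forms a cycle with each of the two arcs of $C$ between its ends, so both arcs have length at least $2g/3$. Both cycles are therefore shorter than $C$, and one of them is odd, a contradiction. \qed

\section{Proof of Theorem \ref{main}}

Call a connected subgraph $A$ a \textit{target} if it has no ear of length at most $g/3$ and $U\not\subseteq N^{4r}[A]$. Given a target $A$, the \textit{level} of a vertex is its distance from $A$. We first find a set that occupies few levels, and that can be left in three directions from each of its vertices and quickly re-entered.

\begin{lemma}\label{slab}
For every target $A$ there are an integer $a>4r$ and a nonempty set $W\subseteq U$ with the following properties.
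\begin{enumerate}
\item[{\em (W1)}] All vertices of $W$ have levels in $\{a,\dots,a+4\}$.
\item[{\em (W2)}] $\delta(G[W])\ge2$, and every walk in $G[W]$ has at least $q$ extensions by $10$ edges in $G[W]$.
\item[{\em (W3)}] Every $v\in W$ has at least three neighbours $u$ in $G$ such that some path of length at most $30$ begins with $vu$ and ends in $W$.
\item[{\em (W4)}] $G[N^{15}[W]]$ is connected.
\end{enumerate}
\end{lemma}
\pf Properties (W1)--(W3) are preserved when $W$ is intersected with a component of $G[N^{15}[W]]$, so we may ignore (W4). Let $H$ be a component of $U-N^{4r}[A]$, and let $n=|V(H)|$. A \textit{boundary edge} is an edge of $G$ with exactly one end in $H$.

\medskip
\noindent\textbf{Claim 3.1.1} There are at most $n/50$ boundary edges, and every ball of radius $100$ in $H$ is incident with at most two of them.

\pf A boundary edge goes to $K$ or to $N^{4r}[A]$. If two boundary edges of the same kind had their ends in $H$ at distance at most $200$ in $H$, then Lemma \ref{basic} (1) would give an ear of $K$ or of $A$ of length at most $8r+402<g/3$. This proves the second assertion. The balls of radius $100$ in $H$ around the ends of edges of one kind are thus disjoint, so there are at most $\max\{1,n/100\}$ edges of each kind. If $n\le100$, then $H$ is a tree and has at least $3n-2(n-1)>2$ boundary edges, which is impossible. \qed

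\medskip

Hence $H$ has at least $(d-0.02)n/2$ edges. Divide the levels into blocks of five consecutive integers, and call the corresponding subsets of $V(H)$ \textit{slabs}. For one of the five ways to do this, at least $0.4(d-0.02)n$ edges lie inside slabs. If $d\ge17$, some slab therefore has an induced subgraph of minimum degree at least $0.39d\ge q+1\ge 3$, and we take its vertex set as $W$.

So assume that $d\le16$. Then $q=2$, and more than $1.19n$ edges lie inside slabs. In each slab, perform the following deletions for as long as possible, where $X$ denotes what currently remains of that slab.
\begin{enumerate}
\item[(i)] Delete a vertex of degree at most one in $G[X]$.
\item[(ii)] Delete the vertices of a $10$-vertex path in $G[X]$, all of which have degree two in $G[X]$.
\item[(iii)] Delete a vertex $v$ of degree two in $G[X]$ that has a neighbour $u_v\notin X$ such that no path in $G$ of length at most $30$ begins with $vu_v$ and ends in $X$.
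\end{enumerate}
A nonempty remainder of a slab satisfies (W1)--(W3), so it suffices to show that one exists.

\medskip
\noindent\textbf{Claim 3.1.2} At most $n/20$ vertices are deleted by (iii).

\pf By Claim 3.1.1, at most $n/25$ of these vertices $v$ are such that $u_v\notin H$ or $u_v$ has degree one in $H$. Consider any other such $v$. Grow a tree of depth $15$ in $H$ with root $v$, in which the only child of $v$ is $u_v$, and every other vertex $w$ of depth less than $15$ has $\min\{2,\deg_H(w)-1\}$ children. By Claim 3.1.1, at most two children are missing compared with the full binary tree, and at most one of them is missing at $u_v$. So the tree has at least $2^{14}/4=2^{12}$ vertices of depth $15$.

Suppose that a vertex has depth $15$ in the trees of two vertices $v\ne v'$ of the same slab. Then the geodesic from $v$ to $v'$ has length at most $30$, begins with $vu_v$ and ends with $u_{v'}v'$. This contradicts the deletion of whichever of $v,v'$ was deleted first. So a vertex of $H$ has depth $15$ in at most one tree per slab, and hence in at most $31$ trees. There are thus at most $31n/2^{12}<n/100$ trees. \qed

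\medskip

Steps (i) and (ii) remove at most $1.1$ edges per vertex, and step (iii) removes two. If all vertices were deleted, the slabs would contain at most $1.1n+0.9n/20<1.19n$ edges, a contradiction. \qed

\medskip

A directed edge $uv$ is \textit{$j$-clear for $Z$} if, in every walk that consists of $uv$ and at most $j$ further edges, no vertex after $u$ belongs to $Z$. A \textit{link} with ends $s,s^*$ is a connected induced subgraph in which $s$ and $s^*$ are nonadjacent and are joined by induced paths of lengths $\ell,\ell+2,\dots,\ell+2(k-1)$, for some $\ell$. The next lemma is the heart of the proof.

\begin{lemma}\label{link}
Let $A,a,W$ be as in Lemma \ref{slab}. Let $Z\subseteq V(G)$ be such that every vertex of $W\setminus Z$ has at most two $Z$-escapes of length at most $r$. Let $ss'$ be an edge of $G[W]$, with $s\in Z$, that is $(r/2)$-clear for $Z$. Then there are a link $F$ with ends $s,s^*$ and a walk $T$ from $s^*$ to $A$ such that
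\begin{enumerate}
\item[{\em (1)}] $F\cap Z=\{s\}$, and all vertices of $F$ have level at least $2r$;
\item[{\em (2)}] no vertex of $T$ after the first belongs to $N[F-s^*]$;
\item[{\em (3)}] all vertices of $T\cap Z$ have level less than $a-110$.
\end{enumerate}
\end{lemma}
\pf Put $m=2k$, so that $2+3m<q^t$. We construct connected induced subgraphs $L_0,\dots,L_{m-1}$ and vertices $s=s_0,s_1,\dots,s_m$. Write $Z_0=Z$ and $Z_{i+1}=Z_i\cup N[L_i]$. We require the following, where (a)--(c) concern $0\le i<m$ and (d) concerns $0\le i\le m$.
\begin{enumerate}
\item[(a)] $L_i\cap Z_i=\{s_i\}$. Moreover $s_{i+1}\notin Z_i\cup L_i$, and $s_{i+1}$ has exactly one neighbour $y_i$ in $L_i$.
\item[(b)] $L_i=P_i\cup E_i$, where $P_i$ is a path in $N^{30}[W]$ and $E_i$ is an ear of $P_i$ of length $3r+1$. Every ear of $P_i$ of length at most $3r$ has an internal vertex in $Z_i$.
\item[(c)] $L_i$ contains two induced $(s_i,y_i)$-paths whose lengths differ by $1$ or $2$.
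\item[(d)] There is a walk $S_i$ of length between $1$ and $30$ in $N^{30}[W]$ that starts at $s_i$ and has no other vertex in $Z_i$. Its last edge lies in $G[W]$ and is $50t$-clear for $Z_i$.
\end{enumerate}
Start with $S_0=ss'$. Suppose that $L_0,\dots,L_{i-1}$, $s_i$ and $S_i$ have been found, where $i\le m$.

\medskip
\noindent\textbf{Claim 3.2.1} Every $v\in W\setminus Z_i$ has at most $2+2i$ distinct $Z_i$-escapes of length at most $r$.

\pf At most two of them end in $Z$. Each of the others ends in $Z_{j+1}\setminus Z_j$ for some $j<i$. It then avoids $Z_j\cup L_j$, and its last vertex has a neighbour in $P_j$ or in $E_j$. Two escapes of the first kind would give an ear of $P_j$ of length at most $2r+2$ with no internal vertex in $Z_j$, contrary to (b). Two of the second kind would give a cycle of length at most $5r+3$. \qed

\medskip

Now let $i<m$. We steer a walk through $W$, as follows. Let $uv$ be an edge of $G[W]$ that is $50t$-clear for $Z_i$. By (W2), it has at least $q^t$ continuations of length $10t$ from $v$ in $G[W]$. They all avoid $Z_i$. By Claim 3.2.1, one of them is not an initial segment of a $Z_i$-escape from $v$ of length at most $r=100t$. Its last edge is then $90t$-clear for $Z_i$.

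Repeating this step, we extend $S_i$ to an infinite walk $x_0x_1x_2\cdots$ in $N^{30}[W]$, with $x_0=s_i$ and $x_j\notin Z_i$ for $j\geq1$, such that
\begin{equation}\label{clear}\tag{3.1}
\mbox{$x_{j-1}x_j$ lies in $G[W]$ and is $80t$-clear for $Z_i$ whenever $j>30+10t$.}
\end{equation}

Call an ear a \textit{shortcut} if it has length at most $3r$ and has no internal vertex in $Z_i$. As $G$ is finite, there is a least $j$ such that $x_0\cdots x_j$ fails to be a path without shortcuts. Put $P_i=x_0\cdots x_{j-1}$. We have $x_j\notin P_i$, since otherwise the edge $x_{j-1}x_j$ is a shortcut of $P_i$. So $x_0\cdots x_j$ is a path with a shortcut. This shortcut joins $x_j$ to some $x_p$, and $p<j-1$ by the girth condition. Adding the edge $x_{j-1}x_j$ gives an ear $E_i$ of $P_i$ with no internal vertex in $Z_i$. It is not a shortcut, so it has length exactly $3r+1$. Put $L_i=P_i\cup E_i$. Then (b) holds and $L_i\cap Z_i=\{s_i\}$.

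\medskip
\noindent\textbf{Claim 3.2.2} Every ear of $L_i$ of length at most $r+1$ has an internal vertex in $Z_i$. In particular, $L_i$ is induced.

\pf Consider an ear violating the claim. Its ends are not both in $E_i$ by the girth condition, and not both in $P_i$ by (b). So it joins a vertex of $P_i\setminus E_i$ to an internal vertex of $E_i$. Continue along $E_i$ to its nearer end. This gives a shortcut of $P_i$, since $r+1+(3r+1)/2\le3r$, a contradiction. \qed

\medskip

Let $\ell\ge g$ be the length of the cycle formed by $x_p\cdots x_{j-1}$ and $E_i$. Put $y_i=x_{p+\lfloor(\ell-1)/2\rfloor}$. Since $g\ge 1000r$, this is an internal vertex of $x_p\cdots x_{j-1}$, and (\ref{clear}) applies to the edge of $P_i$ entering it. The two arcs of the cycle between $x_p$ and $y_i$ differ in length by $1$ or $2$. So (c) holds.

By (W3), there is a path of length at most $30$ from $y_i$ to $W$ whose first edge is not in $L_i$. Let $s_{i+1}$ be its second vertex. Extend this path by one edge of $G[W]$, and delete $y_i$, to obtain $S_{i+1}$.

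By (\ref{clear}), every walk of length at most $80t$ that begins with $y_is_{i+1}$ avoids $Z_i$. By Claim 3.2.2 and the girth condition, $s_{i+1}\notin L_i$, its only neighbour in $L_i$ is $y_i$, and no later vertex of such a walk belongs to $N[L_i]$. As $80t-31\ge50t$, this proves (a) for $i$ and (d) for $i+1$. The construction is complete.

Put $s^*=s_m$ and $F=G[L_0\cup\dots\cup L_{m-1}\cup\{s^*\}]$. By (a), the parts $L_0,\dots,L_{m-1},\{s^*\}$ are disjoint, and the only edges between different parts are the edges $y_is_{i+1}$. So the two paths in (c) can be chosen independently for each $i$, and each choice gives an induced $(s,s^*)$-path. Among $2k$ numbers from $\{1,2\}$, each of $0,2,\dots,2k$ occurs as a subset sum. Hence $F$ is a link. By (b),
\begin{equation}\label{levels}\tag{3.2}
\mbox{all levels in $N[P_i]$ are at least $a-31$, and all levels in $N[E_i]$ are at least $a-2r$.}
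\end{equation}
Together with (a), this proves (1).

It remains to find $T$. Let $v$ be the last vertex of $S_m$. List all $Z_m$-escapes from $v$ of length at most $r$, and all $N[E_i]$-escapes from $v$ of length at most $5r$, for $0\le i<m$. By Claim 3.2.1 and Lemma \ref{basic} (1), the list has at most $2+3m<q^t$ members. So we can continue $S_m$ in $G[W]$ by a walk $R$ of length $10t$ that is not an initial segment of a listed path.

Continue for five more edges in $G[W]$, then follow a shortest path to $A$, cancelling the edges that this path retraces at its start. By (W1), at most four edges are retraced. The result is a walk $T$ from $s^*$ to $A$ that begins with $S_m$ followed by $R$.

By the choice of $R$, the walk $T$ avoids $Z_m$ for the first $r$ steps after $v$. For $j\ge10t+5$, its level $j$ steps after $v$ is at most $a+9+10t-j$. So after $r$ steps its level is less than $a-110$, and after $5r$ steps it is less than $a-2r$. This proves (3). By (\ref{levels}) and the choice of $R$, it also shows that after its first vertex $T$ meets no $N[P_i]$ and no $N[E_i]$. So (2) holds. \qed

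\medskip

We will attach the link to the target by one of two paths chosen in advance. The following lemma says that we can keep the link away from both.

\begin{lemma}\label{start}
Let $A,a,W$ be as in Lemma \ref{slab}, and let $Q_1,Q_2$ be paths starting at a vertex $x\in W$ such that
\begin{enumerate}
\item[{\em (Q1)}] the vertex $j$ steps along $Q_1$ has distance $j$ from $W$ if $j\le3r$, and distance greater than $3r$ from $W$ if $j>3r$;
\item[{\em (Q2)}] $Q_2$ is a geodesic, possibly of length zero, in $G':=G-(N^6[Q_1]\setminus N^{100}[x])$.
\end{enumerate}
Put $Z=N^{110}[x]\cup N^9[Q_1]\cup N^3[Q_2]$. Then $G[W]$ contains an $(x,s)$-path $S$ of length $110$ and an edge $ss'$ such that $Z$ and $ss'$ satisfy the hypotheses of Lemma \ref{link}, and every vertex of $S\setminus N^9[x]$ has distance at least $10$ from $Q_1\cup Q_2$.
\end{lemma}
\pf Let $Q_1^0$ be the part of $Q_1$ within distance $3r$ of $W$. Consider the $Z$-escapes of length at most $r$ from a vertex of $W\setminus Z$. By (Q1), those ending in $N^{110}[x]\cup N^9[Q_1]$ end in $N^{110}[x]\cup N^9[Q_1^0]$. This set induces a connected graph of diameter at most $6r+18$, so there is at most one such escape. Each other escape avoids $N^9[Q_1]$, and so extends by three edges to a $Q_2$-escape in $G'$. By (Q2), two of these would give a cycle of length at most $4r+12$. So there are at most two escapes in total.

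The first edge of $Q_1$ is not in $G[W]$. Hence some edge $xx'$ of $G[W]$ is the first edge of neither $Q_1$ nor $Q_2$. Call a walk \textit{outward} if it begins with $xx'$. Note that if an outward walk of length $\ell>j$ ends within distance $j$ of a set $Y$, then some outward walk of length at most $\ell+j$ ends in $Y$.

No outward walk of length at most $3r$ ends in $Q_1$, since it would end in $Q_1^0$ and give a cycle of length at most $6r$. It follows that outward walks of length at most $2r$ lie in $G'$. None of them ends in $Q_2$, since (Q2) would give a cycle of length at most $4r$. Therefore an outward walk of length between $10$ and $2r-9$ ends at distance at least $10$ from $Q_1\cup Q_2$. If its length exceeds $110$, it ends outside $Z$. Now take an outward walk of length $111$ in $G[W]$. Let $S$ consist of its first $110$ edges, and let $ss'$ be its last edge. \qed

\begin{theorem}\label{bip}
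If $U$ is bipartite, then $G$ has holes of $k$ consecutive even lengths, provided that $G[U\cup K]$ is bipartite as well.
\end{theorem}
\pf Every vertex at distance less than $g/3$ from $b$ has a neighbour farther from $b$. Hence $U\not\subseteq N^{4r}[K]$, and $A=K$ is a target. Take $W$ from Lemma \ref{slab}. Let $Q_1$ be a shortest path from $W$ to $K$, let $x$ be its first vertex, and let $Q_2$ consist of $x$ alone. Lemmas \ref{start} and \ref{link} give $Z$, $S$, $F$ and $T$.

The link $F$ is connected, meets $U$ and avoids $K$, so $F\subseteq U$. The set $X=S\cup Q_1\cup K\cup T$ induces a connected subgraph of $G[U\cup K]$ containing $s$ and $s^*$. Since $N[(S-s)\cup Q_1]\subseteq Z$, Lemma \ref{link} (1) and (2) show that $X\setminus\{s,s^*\}$ is anticomplete to $F\setminus\{s,s^*\}$. A shortest $(s,s^*)$-path in $G[X]$ thus completes each of the $k$ paths of the link to a hole. These holes lie in $G[U\cup K]$, so they are even. \qed

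\begin{theorem}\label{nonbip}
If $G[U\cup K]$ is not bipartite, then $G$ has holes of $k$ consecutive even lengths and holes of $k$ consecutive odd lengths.
\end{theorem}
\pf Let $C$ be a shortest odd cycle of $G[U\cup K]$. By Lemma \ref{cycle}, $C$ is a hole and no vertex outside $C$ has two neighbours in it. By Lemma \ref{basic} (2), $C$ has a vertex outside $N^{10\rho}[b]$. From this vertex take a walk of length $4r+1$ whose first edge is not in $C$. The walk stays in $U$, and by Lemma \ref{cycle} it ends outside $N^{4r}[C]$. So $A=C$ is a target. Take $a$ and $W$ from Lemma \ref{slab}.

\medskip
\noindent\textbf{Claim 3.5.1} There are paths $Q_1,Q_2$ from a vertex $x\in W$ to $C$ that satisfy (Q1) and (Q2).

\pf Let $z$ be any vertex. Since $G[W]$ contains a cycle, Lemma \ref{basic} (2) shows that both $W$ and $C$ meet $U\setminus N^{10\rho}[z]$. By Lemma \ref{leaf}, some $(W,C)$-path avoids $N^\rho[z]$. Lemma \ref{menger} therefore gives two $(W,C)$-paths $Q_1',Q_2'$ at distance at least $4r$ from each other.

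Let $w$ be the last vertex of $Q_1'$ in $N^{3r}[W]$. Replace the part of $Q_1'$ before $w$ by a shortest path from $W$ to $w$. The resulting path $Q_1$ satisfies (Q1) and has distance at least $r$ from $Q_2'$. Let $x$ be its first vertex, and define $G'$ as in (Q2). By (Q1),
\[
N^{15}[W]\cap N^6[Q_1]\subseteq N^{27}[x].
\]
So $G'$ contains both $N^{15}[W]$ and $Q_2'$. By (W4), it contains a path from $x$ to $C$. Let $Q_2$ be a shortest one. \qed

\medskip

Apply Lemmas \ref{start} and \ref{link} to obtain $Z$, $S$, $F$ and $T$. By Lemma \ref{link} (3), $T$ avoids $N^{110}[x]$. For $y\in Q_j$, let $Q_j[y]$ be the subpath of $Q_j$ from $y$ to its end in $C$.

\medskip
\noindent\textbf{Claim 3.5.2} Let $\{i,j\}=\{1,2\}$, and let $y\in Q_j$ with $\dist(x,y)\ge108$. Then $Q_j[y]$ has distance at least $7$ from $S\cup Q_i$.

\pf If $j=1$, then by (Q1) all vertices of $Q_1[y]$ have distance at least $108$ from $x$. Each vertex of $Q_2$ lies in $N^{100}[x]$ or outside $N^6[Q_1]$, so it has distance at least $7$ from $Q_1[y]$. If $j=2$, then $Q_2[y]$ avoids $N^{100}[x]$, because this ball lies in $G'$ and $Q_2$ is a geodesic from $x$ in $G'$. So $Q_2[y]$ avoids $N^6[Q_1]$. In both cases $Q_j[y]$ avoids $N^{100}[x]$, and the assertion about $S$ follows from Lemma \ref{start}. \qed

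\medskip

We now define connected sets $X_1\ni s$ and $X_2\ni s^*$, both meeting $C$. If $T$ avoids $N^3[Q_1\cup Q_2]$, put $i=1$ and $X_2=T$. Otherwise follow $T$ until it first enters $N^3[Q_1\cup Q_2]$. Continue along a path of length at most $3$ to a vertex $y$ of some $Q_j$, and then along $Q_j[y]$. Let $X_2$ be the set of vertices visited, and put $i=3-j$. Here $\dist(x,y)\ge108$, so Claim 3.5.2 applies. In both cases put $X_1=S\cup Q_i$. We have the following.
\begin{enumerate}
\item[(i)] $X_2$ has distance at least $4$ from $Q_i$, and $X_2\setminus T$ has distance at least $4$ from $S$. This follows from the construction and Claim 3.5.2.
\item[(ii)] $X_1$ is anticomplete to $X_2$. In view of (i), we need only consider $S$ and $T$. The walk $T$ avoids $N^{110}[x]\supseteq N[S-s]$, and it avoids $N[s]$ by Lemma \ref{link} (2) and since $s,s^*$ are nonadjacent.
\item[(iii)] $X_1-s$ is anticomplete to $F-s$, since $N[X_1-s]\subseteq Z$.
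\item[(iv)] $X_2-s^*$ is anticomplete to $F-s^*$. This follows from Lemma \ref{link} (1) and (2), from $N[X_2\setminus T]\subseteq Z$, and from (ii).
\end{enumerate}

Let $R_1$ be a shortest path in $G[X_1]$ from $s$ to $N[C]$, and let $R_2$ be a shortest path in $G[X_2]$ from $s^*$ to $N[C]$. Their last vertices have unique neighbours $c_1$ and $c_2$ in $C$, respectively. The last vertex of $R_1$ lies on $Q_i$, so by (i) the vertices $c_1,c_2$ are distinct and nonadjacent. Also $F$ is anticomplete to $C$ by Lemma \ref{link} (1).

It follows that each of the $k$ paths of the link forms a hole with $R_1$, $R_2$ and either arc of $C$ between $c_1$ and $c_2$. The lengths of the two arcs have opposite parity. So one arc gives $k$ consecutive even lengths, and the other gives $k$ consecutive odd lengths. \qed

\medskip

The main theorem now follows.

\medskip

\pf (Theorem \ref{main}) Put $c=1/(16\cdot10^5c_0)$. Since $t\ge10$, $q\geq 2$ and $t\ge g/(2\cdot10^5c_0)$, we have
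\[
k\ge q^t/16\ge q^{t/2}\ge d^{t/8}\ge d^{cg}.
\]
For (1), pass to a component of $G$. Apply Theorem \ref{bip} if $G[U\cup K]$ is bipartite, and Theorem \ref{nonbip} otherwise.

For (2), replace $G$ by a minimal induced subgraph that is not $d$-colorable. Then $G$ is connected, $\delta(G)\ge d$, and $G-U$ is $d$-colorable. By Lemma \ref{color}, $U$ is not bipartite, and Theorem \ref{nonbip} gives the required holes. \qed

\end{document}
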